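\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\bt}{\mathbf{t}}

\title[Second-order asymptotics of fractional perimeters]{Second-order asymptotics of fractional perimeters as $s\to0^+$ and the end of the $\Gamma$-expansion}
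\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far the $\Gamma$-expansion of the $s$-perimeter with prescribed exterior datum can be continued as $s\to0^+$. We prove that it has a second-order term, for every datum and with or without a volume constraint. The reference set only needs to be bounded and to have finite fractional perimeter of some positive order. The main tool is a regularity estimate for volume-constrained minimizers which holds up to the boundary and down to $s=0$.

We then show that there is no third order. For every bounded $C^2$ domain in dimension at least two, there are data for which the limit problem has a unique solution, and yet both the error in the second-order expansion, divided by $s$, and the distance of the minimizers from their limit vanish as slowly as one wishes.
\end{abstract}

\maketitle
\tableofcontents

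\section{Introduction}

Let $\Om\subset\R^N$ be bounded, let $s\in(0,1)$, and write $\Cc A:=\R^N\setminus A$. The fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS} is
\[
\Per_s(E,\Om):=\int_{E\cap\Om}\int_{\Cc E}\frac{\ud y\ud x}{|x-y|^{N+s}}+\int_{\Om\setminus E}\int_{E\setminus\Om}\frac{\ud y\ud x}{|x-y|^{N+s}}.
\]
Given an exterior datum $G\subset\Cc\Om$, we study for small $s$ the problem
\begin{equation}\label{prob}
\min\{\Per_s(F\cup G,\Om):\ F\subset\Om\},
\end{equation}
possibly under the constraint $|F|=m$.

The energy diverges like $1/s$, in agreement with the formula of Maz'ya and Shaposhnikova \cite{MS}. The coefficient of $1/s$ was found in \cite{DFPV}, and it is also a $\Gamma$-limit \cite{DFP,DPPP}. It depends only on $|F|$ and on the mass of $G$ at infinity; see \cite{BLV} for the resulting stickiness of minimizers. The next term involves the kernel $|x-y|^{-N}$. In the whole space it is the $0$-fractional perimeter of De Luca, Novaga and Ponsiglione \cite{DLNP}, a geometric relative of the logarithmic Laplacian \cite{CW}. For the corresponding linear problem with exterior data we refer to \cite{JSW}.

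Our starting point is the work of De Luca, Palatucci, Piccinini and Ponsiglione \cite{DPPP}. Set
\[
\alpha^s_1(G):=s\int_{G\setminus B_1}\frac{\ud y}{|y|^{N+s}},\qquad
\mu^{(s)}_G(m):=\alpha^s_1(\Cc G)\,m+\alpha_1^s(G)(|\Om|-m).
\]
For open sets $\Om$ with Lipschitz boundary, they prove that
\begin{equation}\label{defFs}
\F_s(F):=\Per_s(F\cup G,\Om)-\frac1s\mu_G^{(s)}(|F|)
\end{equation}
$\Gamma$-converges in $L^1$ to an explicit functional $\F_0$, also at fixed volume \cite[Theorems 4.7 and 4.17]{DPPP}. Following them, we call $\F_0$ the first-order limit. Their result gives no rate for the minimum values, and it does not choose among the minimizers of $\F_0$.

On a fixed smooth set, $\F_s$ is a smooth function of $s$, and the fractional Laplacian can likewise be expanded to any order at $s=0$ \cite{Chen}. One could therefore expect a complete development by $\Gamma$-convergence, in the sense of Anzellotti and Baldo \cite{AB} (see also \cite{BT}). We show that exactly one more term exists in general.

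\subsection{Main results and organization of the paper}
Our only assumption on the reference set is the following:
\begin{equation}\tag{H}\label{H}
\Om\text{ is bounded and measurable, and }\Per_\sigma(\Om):=\Per_\sigma(\Om,\R^N)<+\infty\text{ for some }\sigma\in(0,1).
\end{equation}
Thus $\Om$ need not be open and may have a fractal boundary. Among bounded sets, \eqref{H} is necessary: if it fails, the constrained problem with $G=\emptyset$ and $m=|\Om|$ has infinite value for every $s$.

\medskip
\noindent{\it First and second order.}
Theorem \ref{thm:first} extends the first-order $\Gamma$-convergence of \cite{DPPP} to all sets satisfying \eqref{H}. Theorem \ref{thm:rate} gives the optimal rate
\[
|\min\F_s-\min\F_0|\le Cs,
\]
with $C$ independent of $G$ and of the prescribed volume. Theorem \ref{thm:second} identifies the next $\Gamma$-limit:
\[
\frac{\F_s-\min\F_0}{s}\ \overset{\Gamma}{\longrightarrow}\
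\begin{cases}\LL&\text{on the minimizers of }\F_0,\\ +\infty&\text{elsewhere}.\end{cases}
\]
Here $\LL$ is obtained from $\F_0$ by replacing the kernel $|z|^{-N}$ with $|z|^{-N}\log(1/|z|)$. In particular, with or without a volume constraint,
\begin{equation}\label{introexp}
\min\F_s=e_0+e_1s+o(s),
\end{equation}
where $e_0=\min\F_0$ and $e_1$ is the least value of $\LL$ on the minimizers of $\F_0$.

\medskip
\noindent{\it Regularity at fixed volume.}
Finiteness of $\F_0(F)$ does not imply that of $\LL(F)$, so the second order rests on the regularity of minimizers. Theorem \ref{thm:reg} bounds a fractional perimeter of fixed order of every volume-constrained minimizer, up to $\partial\Om$ and uniformly down to $s=0$.

As in \cite{SV,CSV}, we compare a minimizer with its translates. In this way Cinti, Serra and Valdinoci \cite{CSV} obtained interior $BV$ estimates for stable sets, and Tsiamis \cite{Tsi} has recently proved such estimates uniformly as $s\to0^+$. The argument of \cite{CSV} uses unions and intersections, which change the volume. We instead exchange two pieces of equal measure between the set and its translate, and use that the kernel is positive definite.

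\medskip
\noindent{\it The end of the expansion.}
Let $N\ge2$, let $\Om$ be any bounded open set of class $C^2$, and let $\vartheta(s)>0$ be any function vanishing as $s\to0^+$. In Theorem \ref{thm:third} we construct a datum $G$, equal to a half-space outside a bounded set, for which $\F_0$ has a unique minimizer $F_0$ and
\[
\min\F_s\le e_0+e_1s-s\,\vartheta(s),\qquad |F_s\triangle F_0|\ge\vartheta(s)
\]
for all small $s$ and all minimizers $F_s$ of \eqref{prob}. Hence the remainder in \eqref{introexp} is optimal, and no scale $o(s)$ gives a finite third-order $\Gamma$-limit for all data. The phenomenon is exceptional in one respect: after adding to the energy almost any multiple of the volume, the remainder is $O(s^2\log^4s)$ (Proposition \ref{prop:generic}).

The counterexample concerns the unconstrained problem, and its datum has infinitely many pieces accumulating at a point of $\partial\Om$. We do not know whether the expansion goes further for smooth data, or for a fixed volume constraint.

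\section{Preliminaries}\label{sec:pre}

We assume \eqref{H} and $|\Om|>0$. We fix $R\ge1$ with $\Om\subset B_R$ and set
\[
\beta:=\sigma/20.
\]
The letters $C,c$ denote positive constants depending only on $N$, $\sigma$ and $\Om$, and never on $G$. All sets are measurable and are identified up to null sets, and $F_k\to F$ means $|F_k\triangle F|\to0$. We set
\[
K_s(z):=|z|^{-N-s}\quad(0\le s<1),\qquad L(z):=|z|^{-N}\log\frac1{|z|}.
\]
For a radial kernel $k$ let $\I[k](A,B):=\int_A\int_Bk(x-y)\ud y\ud x$. For $x\in\Om$ let
\begin{align*}
a[k](x)&:=\int_{\Cc G}\big(\chi_{\Cc\Om}(y)k(x-y)-\chi_{\Cc B_1}(y)k(y)\big)\ud y,\\
b[k](x)&:=\int_{G}\big(k(x-y)-\chi_{\Cc B_1}(y)k(y)\big)\ud y,
\end{align*}
and for $F\subset\Om$ let
\begin{equation}\label{defE}
\E[k](F):=\I[k](F,\Om\setminus F)+\int_Fa[k]\ud x+\int_{\Om\setminus F}b[k]\ud x.
\end{equation}
We define
\[
\F_s:=\E[K_s],\qquad\LL:=\E[L].
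\]
For $s>0$ this agrees with \eqref{defFs}, and $\F_0(F)$ is the functional $\mathcal P^0_G(F\cup G)$ of \cite{DPPP}. It is convenient to allow for a volume term, and we set
\[
\F_s^\lambda(F):=\F_s(F)+\lambda(|\Om|-2|F|),\qquad\lambda\in\R.
\]
Since $\alpha^s_1(G)+\alpha_1^s(\Cc G)=N\omega_N$, where $\omega_N:=|B_1|$, we have
\begin{equation}\label{true}
\Per_s(F\cup G,\Om)=\frac{N\omega_N|\Om|}{2s}+\F_s^{\lambda_G(s)}(F),\qquad
\lambda_G(s):=\frac1s\Big(\alpha_1^s(G)-\frac{N\omega_N}{2}\Big).
\end{equation}
To treat the two minimum problems together, we let $\X$ be either the class of all subsets of $\Om$, or the class of those with a given measure $m\in[0,|\Om|]$.

\begin{lemma}\label{lem:taylor}
The functionals $\LL$ and $\F_s$, $0\le s\le\sigma$, are lower semicontinuous and bounded below by $-C$. Moreover, $\LL(F)\le C(1+\Per_\beta(F))$, and for $0<s\le\beta/2$
\begin{equation}\label{taylor}
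\F_0(F)+s\LL(F)-Cs^2\le\F_s(F)\le\F_0(F)+s\LL(F)+C(1+\Per_\beta(F))s^2 .
\end{equation}
Finally, if $\Per_\beta(F),\Per_\beta(F')\le M$ and $0<d\le1/2$, then
\begin{equation}\label{modulus}
|\LL(F)-\LL(F')|\le C|F\triangle F'|\log^2d+C(1+M)d^{\beta/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|k|\le\Lambda K_\sigma$ in $B_{3R}$ and $|\nabla k(z)|\le\Lambda|z|^{-N-1/2}$ for $|z|\ge1$. Then
\begin{equation}\label{ab}
\|a[k]\|_{L^1(\Om)}+\|b[k]\|_{L^1(\Om)}\le C\Lambda .
\end{equation}
Indeed, the points $y\in B_{2R}$ contribute at most $C\Lambda(1+\Per_\sigma(\Om))$, and for the other ones $|k(x-y)-k(y)|\le C\Lambda|y|^{-N-1/2}$.

This applies with $\Lambda=C$ to $K_s$ and $L$. These kernels are bounded below and $L\le CK_\beta$ in $B_{2R}$, so the first assertions follow from Fatou's lemma. It also applies, with $\Lambda=Cs^2$, to
\[
r_s(z):=K_s(z)-K_0(z)-sL(z)=\int_0^s(s-t)K_t(z)\log^2|z|\ud t .
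\]
Since $0\le r_s\le Cs^2K_\beta$ in $B_{3R}$, we get \eqref{taylor}.

For \eqref{modulus}, split $L=L\chi_{B_d}+L\chi_{\Cc B_d}$. The first kernel is between $0$ and $Cd^{\beta/2}K_\beta$, so its energy on $F$ and on $F'$ is between $0$ and $C(1+M)d^{\beta/2}$. For the second kernel $k$, the quantities $|a[k]|$, $|b[k]|$ and $\int_{B_{2R}}|k|$ are at most $C\log^2d$.
\end{proof}

For a bounded set $F$ let $d_F(h):=|F\triangle(F+h)|$. This function is even and subadditive, and
\begin{equation}\label{dF}
\int_{\R^N}k(h)\,d_F(h)\ud h=2\,\I[k](F,\Cc F)\qquad\text{for radial }k\ge0.
\end{equation}
The compactness statement below was obtained in \cite{DPPP} for Lipschitz sets, by means of \cite{JW}.

\begin{lemma}\label{lem:comp}
We have $d_\Om(h)\le C|h|^\sigma$. Moreover, for every $M$, the sets $F\subset\Om$ such that $\F_s(F)\le M$ for some $s\in[0,\sigma]$ form a relatively compact family.
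\end{lemma}

\begin{proof}
Averaging $d_\Om(h)\le d_\Om(z)+d_\Om(h-z)$ over $z\in B_{|h|}$ gives
\[
d_\Om(h)\le C|h|^{-N}\int_{B_{2|h|}}d_\Om\le C|h|^\sigma\Per_\sigma(\Om).
\]
If $\F_s(F)\le M$, then $\int_{B_1}K_0\,d_F\le C(1+|M|)$ by \eqref{ab}, \eqref{dF} and \eqref{H}. For $|h|\le1/8$, we integrate $d_F(h)\le d_F(z)+d_F(h-z)$ against $K_0(z)$ over $2|h|<|z|<1/2$, and obtain
\[
d_F(h)\log\frac1{4|h|}\le C(1+|M|).
\]
The Riesz--Kolmogorov theorem concludes the proof.
\end{proof}

Intersections of $\Om$ with half-spaces have finite $\sigma$-perimeter and realize every volume. By the direct method, the minimum
\[
e(s,\lambda):=\min_{\X}\F^\lambda_s
\]
is therefore attained and finite for all $s\in[0,\sigma]$ and $\lambda\in\R$.

\section{The first order $\Gamma$-limit}\label{sec:first}

\begin{thm}\label{thm:first}
Assume \eqref{H} and let $s_k\to0^+$.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $F_k\to F$ in $\X$, then $\F_0(F)\le\liminf_k\F_{s_k}(F_k)$.
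\item[(ii)] ($\Gamma$-limsup inequality) For every $F\in\X$ there are $F_k\in\X$ with $F_k\to F$ and $\F_{s_k}(F_k)\to\F_0(F)$.
\item[(iii)] (Compactness) If $F_k\in\X$ and $\sup_k\F_{s_k}(F_k)<+\infty$, then a subsequence converges to an element of $\X$.
\end{itemize}
\end{thm}

The upper bound needs a density result. As in \cite{DLNP,DPPP}, we use mollification and the coarea formula, but we do not try to detach the approximating sets from $\partial\Om$.

\begin{lemma}\label{lem:density}
If $\F_0(F)<+\infty$, there are sets $F_n\subset\Om$ with $|F_n|=|F|$ and $\Per_\beta(F_n)<+\infty$ such that $F_n\to F$ and $\F_0(F_n)\to\F_0(F)$.
\end{lemma}

\begin{proof}
We may assume $0<|F|<|\Om|$. Set $J(F):=\I[K_0](F,\Om\setminus F)$. By \eqref{ab} and lower semicontinuity, it suffices to obtain $\limsup_nJ(F_n)\le J(F)$.

Let $u_n$ be standard mollifications of $\chi_F$, let $v_n:=u_n-\chi_F$, and set
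\[
[u]:=\frac12\iint_{\Om\times\Om}|u(x)-u(y)|K_0(x-y)\ud x\ud y .
\]
We have $\|v_n(\cdot+z)-v_n\|_{L^1}\le2d_F(z)$, and $K_0\,d_F\in L^1(B_{2R})$ by \eqref{dF} and \eqref{H}. By dominated convergence $[v_n]\to0$, and hence
\[
\int_0^1J(\{u_n>t\}\cap\Om)\ud t=[u_n]\to J(F).
\]
Let $\eta_n:=\|v_n\|_{L^1}^{1/2}$. By Sard's theorem, there is a regular value $t_n\in(\eta_n,1-\eta_n)$ of $u_n$ such that $\widetilde F_n:=\{u_n>t_n\}\cap\Om$ satisfies $J(\widetilde F_n)\le[u_n]/(1-2\eta_n)$. Moreover, $|\widetilde F_n\triangle F|\le\eta_n$. The set $\widetilde F_n$ has finite $\beta$-perimeter, being the intersection of two such sets.

It remains to correct the volume. Let $x_0$ be a density point of $\Om\setminus F$. If $|\widetilde F_n|<|F|$, let $F_n:=\widetilde F_n\cup(B_{r_n}(x_0)\cap\Om)$, where $r_n$ is the least radius giving $|F_n|=|F|$. Then $r_n\to0$ and $J(F_n)\le J(\widetilde F_n)+C\Per_\sigma(B_{r_n})$. If $|\widetilde F_n|>|F|$, we remove in the same way a ball centered at a density point of $F$.
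\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Lemma \ref{lem:taylor} gives $\F_s\ge\F_0-Cs$, whence (i). It also gives $\F_s(F)\to\F_0(F)$ if $\Per_\beta(F)<+\infty$, so (ii) follows from Lemma \ref{lem:density} by a diagonal argument. Statement (iii) is contained in Lemma \ref{lem:comp}.
\end{proof}

\section{Uniform regularity of volume-constrained minimizers}\label{sec:reg}

The next result applies to every minimizer of $\F_s^\lambda$ in $\X$, whatever $\lambda$ and $\X$ are. The exponent is not meant to be optimal.

\begin{thm}\label{thm:reg}
Assume \eqref{H} and let $0\le s\le\sigma/2$. Let $F$ minimize $\F_s$ among the subsets of $\Om$ with measure $|F|$. Then
\[
d_F(h)\le C|h|^{\sigma/16}\quad\text{for all }h\in\R^N,\qquad\Per_\beta(F)\le C,
\]
where $C$ is independent of $s$, $G$ and $|F|$.
\end{thm}

\begin{proof}
By \eqref{dF}, the second estimate follows from the first. We fix $h$ with $0<|h|\le1/2$, the other values being trivial, and set
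\[
\ep:=|h|^{\sigma/4},\qquad W:=\Om\cap(\Om+h).
\]

\smallskip
\noindent{\it Step 1: splitting of the energy and of the kernel.}
Let $D:=2R+2$ and
\[
\T(F):=\frac12\iint_{|x-y|<D}(\chi_F(x)-\chi_F(y))^2K_s(x-y)\ud x\ud y .
\]
This functional is translation invariant. For $x\in\Om$ we have
\[
a[K_s](x)+b[K_s](x)=\int_{B_D(x)\setminus\Om}K_s(x-y)\ud y-\int_{B_D\setminus B_1}K_s .
\]
Hence, on subsets of $\Om$ with given measure, $\F_s(F)$ differs by a constant from $\T(F)-\int_Fg$, where $g:=2b[K_s]$.

We use the representation
\[
K_s(z)=\frac1{\Gamma(\frac{N+s}2)}\int_0^\infty e^{-\tau|z|^2}\tau^{\frac{N+s}2-1}\ud\tau .
\]
Let $\ell:=|h|^{1/(1+\sigma)}$, and write $K_s=K'+K''$, where $K'$ is the contribution of $\tau<\ell^{-2}$. Then $0\le K''\le C\ell^{\sigma-s}K_\sigma$ and $\|\nabla K'\|_{L^1}\le C\ell^{-1-s}$. Since $|h|\ell^{-1-s}=\ell^{\sigma-s}\le\ep$, we have
\begin{equation}\label{split}
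0\le K''\le C\ep K_\sigma,\qquad\|K'(\cdot-h)-K'\|_{L^1(\R^N)}\le C\ep .
\end{equation}
In particular,
\begin{equation}\label{gshift}
\int_W|g(x)-g(x-h)|\ud x\le C\ep+4\,\I[K''](\Om,G)\le C\ep .
\end{equation}

\smallskip
\noindent{\it Step 2: the exchange.}
Let $A:=(F+h)\setminus F$ and $B:=F\setminus(F+h)$, so that $|A|=|B|=d_F(h)/2$. By continuity, there is $t\in[-R,R]$ such that
\[
|A\cap W^+|=|B\cap W^-|,\qquad\text{where }W^\pm:=W\cap\{\pm(x_1-t)>0\}.
\]
We set
\[
u:=\chi_{F+h}-\chi_F=\chi_A-\chi_B,\qquad u_1:=\chi_{A\cap W^+}-\chi_{B\cap W^-},\qquad u_2:=u-u_1 .
\]
We have $|\int_{\{x_1<t\}}u|\le C|h|$ and $|(A\cup B)\setminus W|\le d_\Om(h)$. Therefore, by Lemma \ref{lem:comp},
\begin{equation}\label{mass}
\|u_1\|_{L^1}\ge\tfrac12d_F(h)-C|h|^\sigma .
\end{equation}

Define $F_1$ and $F_2$ by $\chi_{F_1}=\chi_F+u_1$ and $\chi_{F_2}=\chi_F+u_2=\chi_{F+h}-u_1$. Both sets have measure $|F|$, and $F_1\subset\Om$, $F_2\subset\Om+h$. They are obtained by Boolean operations from sets on which $\T$ is finite, so $\T$ is finite on them. The minimality of $F$, tested with $F_1$ and with $F_2-h$, and \eqref{gshift} yield
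\[
\T(F_1)+\T(F_2)-\T(F)-\T(F+h)\ge\int_Wu_1(x)\big(g(x)-g(x-h)\big)\ud x\ge-C\ep .
\]
Write $\langle v,w\rangle_k:=\iint v(x)w(y)k(x-y)\ud x\ud y$. Expanding the squares and using $u_1u_2=0$, we see that the left-hand side equals $2\langle u_1,u_2\rangle_{K_s}$. Thus
\begin{equation}\label{exch}
\langle u_1,u_2\rangle_{K'}+\langle u_1,u_2\rangle_{K''}\ge-C\ep .
\end{equation}

The product $u_1(x)u_2(y)$ can be positive only if $(x,y)$ lies in $W^+\times\Cc W^+$ or in $W^-\times\Cc W^-$. Each of $W^\pm$ is the intersection of $\Om$, $\Om+h$ and a box of bounded size. So \eqref{split} gives
\[
\langle u_1,u_2\rangle_{K''}\le C\ep\big(\Per_\sigma(W^+)+\Per_\sigma(W^-)\big)\le C\ep .
\]
By \eqref{split} we also have $|K'*u|\le C\ep$, whence $\langle u_1,u_2\rangle_{K'}\le C\ep-\langle u_1,u_1\rangle_{K'}$. With \eqref{exch}, we arrive at
\begin{equation}\label{small}
\langle u_1,u_1\rangle_{K'}\le C\ep .
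\end{equation}

\smallskip
\noindent{\it Step 3: positivity.}
With $p:=(t,0,\dots,0)$, we have
\[
e^{-\tau|x-y|^2}=e^{-\tau|x-p|^2}e^{-\tau|y-p|^2}\sum_{n\ge0}\frac{(2\tau)^n}{n!}\big((x-p)\cdot(y-p)\big)^n,
\]
and each term is a positive semidefinite kernel. We keep only $n=1$ and $\tau\in(0,1)$. Since $u_1(x)(x_1-t)=|u_1(x)||x_1-t|$, this gives
\[
\langle u_1,u_1\rangle_{K'}\ge c\Big(\int|u_1(x)||x_1-t|\ud x\Big)^2\ge c\|u_1\|_{L^1}^4 .
\]
In the last step we used that $|u_1|\le\chi_{B_R}$, so that half of the mass of $|u_1|$ lies where $|x_1-t|\ge c\|u_1\|_{L^1}$. By \eqref{small} and \eqref{mass}, we conclude that $d_F(h)\le C\ep^{1/4}$.
\end{proof}

\section{The second order $\Gamma$-limit}\label{sec:second}

\subsection{Rate of convergence and $\Gamma$-limit}
We begin with an estimate which requires nothing of the datum, not even the existence of $\lim_{s\to0^+}\alpha_1^s(G)$.

\begin{thm}\label{thm:rate}
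Assume \eqref{H}. For $0<s\le\beta/2$, and for all $G$, $\X$ and $\lambda$, we have $|e(s,\lambda)-e(0,\lambda)|\le Cs$. In particular,
\[
\Big|\min_{F\in\X}\Per_s(F\cup G,\Om)-\frac{N\omega_N|\Om|}{2s}-e(0,\lambda_G(s))\Big|\le Cs .
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:taylor} gives $\F^\lambda_s\ge\F^\lambda_0-Cs$. By Theorem \ref{thm:reg}, it also gives $\F_s^\lambda(F)\le\F_0^\lambda(F)+Cs$ when $F$ minimizes $\F_0^\lambda$. The last assertion follows from \eqref{true}.
\end{proof}

Let now $\lambda(s)$ be any function with
\begin{equation}\label{lambda}
\lambda(s)=\lambda_0+\lambda_1s+o(s)\qquad\text{as }s\to0^+.
\end{equation}
The choice $\lambda\equiv0$ gives the functionals \eqref{defFs}. The choice $\lambda=\lambda_G$, when it satisfies \eqref{lambda}, gives problem \eqref{prob}. Let $e_0:=e(0,\lambda_0)$, let $\mathscr M$ be the set of minimizers of $\F_0^{\lambda_0}$ in $\X$, and define on $\X$
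\[
\G_s:=\frac{\F_s^{\lambda(s)}-e_0}{s},\qquad
\G_0(F):=\begin{cases}\LL(F)+\lambda_1(|\Om|-2|F|)&\text{if }F\in\mathscr M,\\ +\infty&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:second}
Assume \eqref{H} and \eqref{lambda}, and let $s_k\to0^+$. Then $\G_0$ is finite on $\mathscr M$ and the following statements hold.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $F_k\to F$ in $\X$, then $\G_0(F)\le\liminf_k\G_{s_k}(F_k)$.
\item[(ii)] ($\Gamma$-limsup inequality) For every $F\in\X$ we have $\G_{s_k}(F)\to\G_0(F)$.
\item[(iii)] (Compactness) If $F_k\in\X$ and $\sup_k\G_{s_k}(F_k)<+\infty$, then a subsequence converges to an element of $\mathscr M$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{taylor}, uniformly in $F\in\X$,
\begin{equation}\label{Glow}
\G_s(F)\ge\frac{\F_0^{\lambda_0}(F)-e_0}{s}+\LL(F)+\lambda_1(|\Om|-2|F|)-o(1).
\end{equation}
Since $\LL\ge-C$, a bound on $\G_{s_k}(F_k)$ forces $\F_0^{\lambda_0}(F_k)\to e_0$. Lemma \ref{lem:comp} and lower semicontinuity then give (iii). The first term on the right of \eqref{Glow} is nonnegative and $\LL$ is lower semicontinuous, so (i) follows as well.

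For $F\notin\mathscr M$, (ii) is a consequence of (i). For $F\in\mathscr M$, Theorem \ref{thm:reg} gives $\Per_\beta(F)\le C$. Hence $\G_0(F)$ is finite, and (ii) follows from \eqref{taylor}.
\end{proof}

\subsection{Minimum values and minimizers}
The general properties of $\Gamma$-convergence give the following selection principle.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:second},
\[
e(s,\lambda(s))=e_0+e_1s+o(s),\qquad e_1:=\min\G_0 .
\]
As $s\to0^+$, the minimizers of $\F_s^{\lambda(s)}$ in $\X$ converge, up to subsequences, to minimizers of $\G_0$.
\end{corollary}

The coefficient $e_1$ is nonzero in general, so the rate in Theorem \ref{thm:rate} is optimal. For instance, if $\lambda\equiv0$, $G=\emptyset$, $m=|\Om|$ and $\operatorname{diam}\Om\le1$, then $e_1=\int_\Om\int_{B_1(x)\setminus\Om}L(x-y)\ud y\ud x>0$.

For most values of $\lambda_0$ the convergence is much faster than Corollary \ref{cor} asserts.

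\begin{prop}\label{prop:generic}
Assume \eqref{H}, fix $G$, and let $\X$ be the class of all subsets of $\Om$. For almost every $\lambda_0\in\R$, the set $\mathscr M$ has a single element $F_0$ and the following holds. If $\lambda(s)=\lambda_0+\lambda_1s+O(s^2)$ and $F_s$ minimizes $\F_s^{\lambda(s)}$, then
\[
|F_s\triangle F_0|=O(s\log^2s),\qquad e(s,\lambda(s))=e_0+e_1s+O(s^2\log^4s).
\]
\end{prop}

\begin{proof}
The function $e(0,\cdot)$ is concave and Lipschitz, hence twice differentiable almost everywhere. Thus, for almost every $\lambda_0$, there are $q\in\R$ and $M>0$ with $e(0,\lambda_0+t)\ge e_0+qt-Mt^2$ for all $t\in\R$. Optimizing in $t$, we find
\[
\F_0^{\lambda_0}(F)-e_0\ge\frac{(|\Om|-2|F|-q)^2}{4M}\qquad\text{for all }F\subset\Om .
\]
If $F_0\in\mathscr M$, then $q=|\Om|-2|F_0|$, and the right-hand side equals $(|F|-|F_0|)^2/M$. We apply this bound to $F\cup F_0$ and $F\cap F_0$. Since $\F_0^{\lambda_0}$ is submodular, we get
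\begin{equation}\label{quad}
\F_0^{\lambda_0}(F)-e_0\ge\frac{|F\triangle F_0|^2}{2M}.
\end{equation}
In particular, $\mathscr M=\{F_0\}$.

Let $\delta:=|F_s\triangle F_0|$. Theorem \ref{thm:reg}, \eqref{taylor} and \eqref{modulus} with $d=s^{2/\beta}$ give
\[
e_0+e_1s+O(s^2)\ge\F_s^{\lambda(s)}(F_s)=\F_0^{\lambda_0}(F_s)+e_1s+O(s\delta\log^2s+s^2).
\]
By \eqref{quad} we obtain $\delta=O(s\log^2s)$, and then the expansion.
\end{proof}

\section{Nonexistence of a third order}\label{sec:third}

In this section $N\ge2$, the set $\Om$ is bounded and open with $C^2$ boundary, and there is no volume constraint. We write $x=(x',x_N)$ and $H:=\{x_N<0\}$. Consider a point of $\overline\Om$ at maximal distance from a given point. After a rigid motion it is the origin, and for some $R_0>0$
\begin{equation}\label{ball}
0\in\partial\Om,\qquad|x|^2<2R_0x_N\quad\text{for all }x\in\Om .
\end{equation}
Near the origin, $\Om=\{x_N>\psi(x')\}$ with $\psi\in C^2$ and $|x'|^2/(2R_0)\le\psi(x')\le C|x'|^2$.

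All the data considered below satisfy $G\triangle H\subset B_1$. Hence $\lambda_G\equiv0$, and by \eqref{true} the functional $\F_s$ differs from the $s$-perimeter by the constant $N\omega_N|\Om|/(2s)$.

\begin{thm}\label{thm:third}
Let $\vartheta:(0,1)\to(0,+\infty)$ satisfy $\vartheta(s)\to0$ as $s\to0^+$. There is $G\subset\Cc\Om$ with $G\triangle H\subset B_1$ such that $\emptyset$ is the only minimizer of $\F_0$ and, for all sufficiently small $s$,
\begin{equation}\label{bad}
\min_{F\subset\Om}\Per_s(F\cup G,\Om)\le\frac{N\omega_N|\Om|}{2s}+\F_0(\emptyset)+s\LL(\emptyset)-s\,\vartheta(s).
\end{equation}
Moreover, every minimizer $F_s$ satisfies $|F_s|\ge\vartheta(s)$.
\end{thm}

Here $e_0=\F_0(\emptyset)$ and $e_1=\LL(\emptyset)$, and $F_s\to\emptyset$. Given any positive scale $\eta(s)=o(s)$, the choice $\vartheta=\sqrt{\eta(s)/s}$ shows that $(\F_s-e_0-e_1s)/\eta(s)$ has $\Gamma$-limit $-\infty$ at $\emptyset$. The choice $\vartheta=1/\log(1/s)$ excludes all powers $s^p$, $p>1$, with a single datum.

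To prove the theorem, we almost fill the gap between $H$ and $\Om$ at a sequence of scales $\rho_j\to0$. Each scale produces a small set $A_j\subset\Om$ on which $\LL$ is lower than on $\emptyset$ by at least a fixed multiple of $|A_j|$. A fixed point argument then makes $\F_0(A_j)-\F_0(\emptyset)$ positive, but as small as we like.

\subsection{A calibration formula}
For $k\in\{K_0,L\}$ and $A\subset\Om$ set $\D_G[k](A):=\E[k](A)-\E[k](\emptyset)$. Let $P\subset B_1\setminus(G\cup\Om)$ and $Q\subset B_1\cap G$. By \eqref{defE},
\begin{equation}\label{linear}
\D_{(G\setminus Q)\cup P}[k](A)=\D_G[k](A)-2\int_AV_{P,Q}[k]\ud x,\qquad V_{P,Q}[k]:=k*(\chi_P-\chi_Q).
\end{equation}
The next identity is a form of the calibration of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}.

\begin{lemma}\label{lem:calib}
Let $\phi\in C^2_c(\R^{N-1})$ and $w(y):=y_N-\phi(y')$. Assume that $\Om\subset\{w>0\}$, $G\subset\{w<0\}$ and $G\triangle H\subset B_1$. Then, for $k\in\{K_0,L\}$ and $A\subset\Om$,
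\[
\D_G[k](A)=2\int_A\int_{Z_A(x)}k(x-y)\ud y\ud x+\int_A\kappa[k](x')\ud x,
\]
where $Z_A(x):=\{y:w(y)<w(x)\}\setminus(A\cup G)$ and
\[
\kappa[k](x'):=-\int_{\R^{N-1}}\int_{\phi(x')-\phi(x'-z')}^{\phi(x'+z')-\phi(x')}k(z)\ud z_N\ud z' .
\]
\end{lemma}

\begin{proof}
We first replace $k$ by $k_n:=k\chi_{\{1/n<|z|<n\}}$. Since $1-2\chi_G$ is odd outside $B_1$, the terms containing $k_n(y)$ in $a-b$ cancel, and
\[
\D_G[k_n](A)=\int_A\int_{\Cc A}(1-2\chi_G(y))\,k_n(x-y)\ud y\ud x .
\]
Let $\varsigma(x,y):=\operatorname{sign}(w(y)-w(x))$. For $x\in A$ and almost every $y\notin A$ we have $1-2\chi_G(y)=\varsigma(x,y)+2\chi_{Z_A(x)}(y)$. By antisymmetry, the integral of $\varsigma k_n$ over $A\times\Cc A$ equals its integral over $A\times\R^N$. Averaging over $y=x\pm z$, we get $\int_{\R^N}\varsigma(x,y)k_n(x-y)\ud y=\kappa[k_n](x')$. This proves the formula for $k_n$.

Now let $n\to+\infty$. Near the diagonal, the double integrals over $A\times(\Om\setminus A)$ and over $Z_A$ converge by monotone convergence. The other terms converge by dominated convergence. Here we use that $\int_{B_n\triangle B_n(x)}|k|\to0$, that $Z_A(x)$ lies in a fixed horizontal slab, and that the interval in the definition of $\kappa$ has length $O(\min\{|z'|^2,1\})$.
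\end{proof}

For $x\in\Om$ and $A\subset\Om$ we define
\begin{gather*}
S(x):=\big\{y:|y'-x'|<x_N-y_N<\tfrac12x_N\big\}\cup\big\{y\notin\Om:\tfrac14x_N<y_N<\tfrac12x_N\big\},\\
\gamma_A(x):=\int_{S(x)\setminus A}K_0(x-y)\ud y .
\end{gather*}
For $|A|>0$ we claim that
\begin{equation}\label{gamma}
\gamma_A(x)\ge c\sqrt{x_N}+c\log^+\frac{c\,x_N^N}{|A|}.
\end{equation}
By \eqref{ball}, the second part of $S(x)$ contains all $y$ with $x_N/4<y_N<x_N/2$ and $\sqrt{R_0x_N}<|y'|<2\sqrt{R_0x_N}$. These points fill a volume $c\,x_N^{(N+1)/2}$ and satisfy $|x-y|\le C\sqrt{x_N}$, which gives the first term. The first part of $S(x)$ contains the intersection of $B_{x_N/2}(x)$ with a cone of vertex $x$ and fixed aperture. The integral over it is smallest when $A$ occupies the points closest to $x$, which gives the second term.

Lemma \ref{lem:calib} with $\phi=0$ and \eqref{gamma} yield
\begin{equation}\label{flat}
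\D_H[K_0](A)\ge2\int_A\gamma_A\ud x,\qquad\int_A\gamma_A\ud x\ge c|A|^{3/2}.
\end{equation}

\subsection{The building blocks}
Each block is a pair $(P,Q)$, where $P$ is added to $H$ and $Q$ is removed from it.

For the initial block, fix $\xi$ with $\xi_N>0$, $|\xi|<1/4$ and $|\xi|^2>2R_0\xi_N$. For small $r>0$ let
\[
P_0:=B_r(\xi)\cup B_r((-\xi',\xi_N)),\qquad Q_0:=-2P_0 .
\]
These sets lie in $B_1$, at positive distance from $\Om$. By scaling and symmetry, $V_{P_0,Q_0}[K_0]$ and its gradient in $x'$ vanish at the origin. By \eqref{ball}, it follows that $|V_{P_0,Q_0}[K_0]|\le Cr^Nx_N$ in $\Om$. In view of \eqref{gamma}, we can fix $r$ so small that
\begin{equation}\label{block0}
2|V_{P_0,Q_0}[K_0]|\le\gamma_A\quad\text{in }\Om,\qquad\text{for all }A\subset\Om .
\end{equation}
Scaling also gives
\begin{equation}\label{c0}
V_{P_0,Q_0}[L](0)=\log2\int_{P_0}|y|^{-N}\ud y=:2c_0>0 .
\end{equation}

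We now define a block at a small scale $\rho$. Fix $\zeta\in C_c^\infty(\{|y'|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|y'|\le1$, and set
\[
\phi(y'):=\zeta(y'/\rho)\psi(y'),\qquad w(y):=y_N-\phi(y'),\qquad\tau:=\rho^8 .
\]
For small $\rho$ we have $0\le\phi\le C_1\rho^2$, $|\nabla\phi|\le1$, $|D^2\phi|\le C$, and $w>0$ in $\Om$. For $t\in[0,1]$ let
\[
P^t:=\{0<y_N<\phi(y')-\tau\}\cap B_{3t\rho}.
\]
Notice that $P^1$ is the whole set $\{0<y_N<\phi(y')-\tau\}$.

\begin{lemma}\label{lem:block}
For small $\rho$ there are sets $Q^t\subset H\cap B_{2\tau}$ with the following properties.
\begin{itemize}
\item[(a)] $P^t$ and $Q^t$ depend continuously on $t$ and are empty for $t=0$. They lie in $B_{3\rho}$, at distance at least $\tau/2$ from $\Om$.
\item[(b)] $|V_{P^t,Q^t}[K_0](x)|\le\min\{C\log(1/\rho),\,\rho^{-17}x_N\}$ for $x\in\Om$.
\item[(c)] $|V_{P^t,Q^t}[L](0)|\le C\rho\log(1/\rho)$.
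\end{itemize}
Moreover,
\begin{equation}\label{curv}
|\kappa[K_0]|\le C\rho,\qquad|\kappa[L]|\le C\rho^{1/2},\qquad\kappa[K_0](x')\le-c\rho\quad\text{for }|x'|\le\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
p:=\int_{P^t}|y|^{-N}\ud y,\qquad p':=\int_{P^t}y'|y|^{-N-2}\ud y\in\R^{N-1}.
\]
On $P^t$ we have $y_N\le C|y'|^2$ and $|y'|\ge c\rho^4$. Hence $p\le C\rho$ and $|p'|\le C\rho^{-4}p$. If $p=0$, set $Q^t:=\emptyset$. Otherwise, denoting by $\mathbf e$ the last coordinate vector, define $r\in(0,1/4)$ and $q$ by
\[
\int_{B_r(\mathbf e)}|y|^{-N}\ud y=p,\qquad q:=\int_{B_r(\mathbf e)}y_N|y|^{-N-2}\ud y\ge\frac p3 .
\]
Let $\nu$ be the unit vector with $\nu'=\tau p'/q$ and $\nu_N<0$, which exists because $|\nu'|\le C\rho^4$. Set $Q^t:=B_{\tau r}(\tau\nu)$. By scaling and rotation,
\begin{equation}\label{moments}
\int_{Q^t}|y|^{-N}\ud y=p,\qquad\int_{Q^t}y'|y|^{-N-2}\ud y=p' .
\end{equation}
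Since $w<-\tau$ on $P^t$ and $y_N<-\tau/2$ on $Q^t$, (a) holds. Then (c) follows from $p\le C\rho$ and $0\in\overline\Om$.

Let $V:=V_{P^t,Q^t}[K_0]$. By (a), $|V|\le C\log(1/\rho)$ in $\Om$, while $|\nabla V|+|D^2V|\le C\tau^{-2}$ in $B_{\tau/4}$. By \eqref{moments}, $V(0)=0$ and $\nabla_{x'}V(0)=0$. Taylor's formula and \eqref{ball} give $|V|\le C\tau^{-2}x_N$ in $\Om\cap B_{\tau/4}$. In the rest of $\Om$ we have $x_N\ge c\tau^2$. This proves (b).

The inner interval in the definition of $\kappa$ has oriented length
\[
\Delta:=\phi(x'+z')+\phi(x'-z')-2\phi(x'),\qquad|\Delta|\le C\min\{|z'|^2,\rho^2\}.
\]
Since $K_0(z)\le|z'|^{-N}$ and $|L(z)|\le C(|z'|^{-N-1/2}+|z'|^{-N+1/2})$, the first two bounds in \eqref{curv} follow. If $|x'|\le\rho^2$, then $\Delta\ge-C\min\{|z'|^2,\rho^4\}$, so the region $\{\Delta<0\}$ contributes at most $C\rho^2$ to $\kappa[K_0]$. For $\rho/4\le|z'|\le\rho/2$ we have $\Delta\ge c\rho^2$, and $K_0\ge c\rho^{-N}$ on the interval. This region contributes at most $-c\rho$.
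\end{proof}

\subsection{Choice of the scales}
Let $\{\rho_j\}_{j\ge1}$ decrease so fast that the corresponding blocks and $(P_0,Q_0)$ lie in pairwise disjoint annuli. For $\bt=(t_j)_{j\ge1}\in[0,1]^\N$, let $(P_j,Q_j)$ be the block with scale $\rho_j$ and parameter $t_j$, and set
\[
G(\bt):=\Big(H\setminus\bigcup_{j\ge0}Q_j\Big)\cup\bigcup_{j\ge0}P_j,\qquad\D:=\D_{G(\bt)}.
\]
We divide the subsets of $\Om$ of positive measure into the classes
\[
\X_j:=\{A\subset\Om:\ v_j\le|A|\le v_{j-1}\},\qquad v_0:=|\Om|,\quad v_j:=\exp(-\rho_j^{-1/2})\quad(j\ge1).
\]
Let $C_*$ be the bound for $\Per_\beta$ in Theorem \ref{thm:reg}. Recall that it does not depend on the datum.

\begin{prop}\label{prop:scales}
The scales can be chosen so that the following holds for all $\bt$ and all $j\ge1$.
\begin{itemize}
\item[(i)] If $t_j=0$, then $\D[K_0]>v_j^2$ on $\X_j$.
\item[(ii)] If $t_j=1$, then $\D[K_0](A)<0$ for some $A\in\X_j$.
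\item[(iii)] If $A\in\X_j$, $\Per_\beta(A)\le C_*$ and $\D[K_0](A)\le v_j^2$, then $\D[L](A)\le-c_0|A|$.
\end{itemize}
\end{prop}

\begin{proof}
Set
\[
W_j[k]:=\sum_{i=0}^jV_{P_i,Q_i}[k],\qquad\D_j[k](A):=\D_H[k](A)-2\int_AW_j[k]\ud x .
\]
We choose the scales one after the other. Each of the finitely many smallness conditions on $\rho=\rho_j$ below depends only on the previous scales. The letter $M$ denotes constants which may depend on those scales, but not on $\rho$ or $\bt$. By Lemma \ref{lem:block},
\begin{equation}\label{old}
|W_{j-1}[K_0](x)|\le Mx_N,\qquad|W_{j-1}[L](x)-W_{j-1}[L](0)|\le M|x|\qquad\text{for }x\in\Om .
\end{equation}

\smallskip
\noindent{\it Step 1: three preliminary conditions.}
All the blocks after the $j$-th one lie in $B_{3\rho_{j+1}}\setminus\Om$. Since $K_0+|L|$ is integrable on $\Om\times(B_1\setminus\Om)$, by \eqref{linear} we can take $\rho_{j+1}$ so small that
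\begin{equation}\label{later}
\D_j[k](A)-v_j^2\le\D[k](A)\le\D_j[k](A)+v_j^2\qquad\text{for all }A\subset\Om,\ k\in\{K_0,L\}.
\end{equation}
By \eqref{c0} and Lemma \ref{lem:block}(c), we can also arrange that
\begin{equation}\label{sign}
W_j[L](0)\ge c_0\qquad\text{for all }j\ge0 .
\end{equation}
Finally, we can ensure that, for all $j\ge0$,
\begin{equation}\label{stable}
2|W_j[K_0]|\le\gamma_A\quad\text{in }\Om,\qquad\text{whenever }0<|A|\le v_j .
\end{equation}
For $j=0$ this is \eqref{block0}. For $j\ge1$ and small $\rho$, Lemma \ref{lem:block}(b) and \eqref{old} give
\[
|W_j[K_0]|\le\min\{C\log(1/\rho),\,2\rho^{-17}x_N\}.
\]
If $x_N\le\rho^{36}$, the right-hand side is at most $2\rho\sqrt{x_N}$, and the first term in \eqref{gamma} suffices. If $x_N>\rho^{36}$, the second term in \eqref{gamma} is at least $c\rho^{-1/2}$, which exceeds $2C\log(1/\rho)$.

\smallskip
\noindent{\it Step 2: proof of {\rm(i)}.}
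If $t_j=0$, then $W_j=W_{j-1}$. For $A\in\X_j$, by \eqref{flat} and \eqref{stable} we have $\D_j[K_0](A)\ge\int_A\gamma_A\ge cv_j^{3/2}$. For small $\rho$ this is larger than $2v_j^2$, and (i) follows from \eqref{later}.

\smallskip
\noindent{\it Step 3: proof of {\rm(ii)}.}
Let $\phi$, $w$ and $\tau$ be those of the $j$-th block. We apply Lemma \ref{lem:calib} to the datum $(H\setminus Q_j)\cup P_j$, and then add the previous blocks by \eqref{linear}. For any $t_j$ we get
\begin{equation}\label{master}
\D_j[k](A)=\Pi[k](A)+\int_A\big(\kappa[k]-2W_{j-1}[k]\big)\ud x,\qquad\Pi[k](A):=2\int_A\int_{Z_A(x)}k(x-y)\ud y\ud x .
\end{equation}
Let now $t_j=1$ and
\[
A:=\{|x'|<\rho^2,\ 0<w(x)<\rho^4\}\subset\Om .
\]
Its measure is $\omega_{N-1}\rho^{2N+2}$, so $A\in\X_j$ for small $\rho$. For $x\in A$, up to a null set,
\[
Z_A(x)\subset\{|y'|\ge\rho^2,\ 0<w(y)<\rho^4\}\cup\{-\tau\le w(y)\le0\}\cup Q_j .
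\]
We estimate the three contributions to $\Pi[K_0](A)$. For the first two we use the map $y\mapsto(y',w(y))$, which preserves the measure and is uniformly bi-Lipschitz.

With $\varrho:=\rho^2-|x'|$, the integral of $K_0(x-y)$ over the first set is at most
\[
C\int_{\{|z_N|<\rho^4,\ |z|>\varrho\}}K_0(z)\ud z\le C\int_\varrho^\infty\min\Big\{1,\frac{\rho^4}r\Big\}\frac{\ud r}r\le C\Big(\frac{\rho^4}\varrho\Big)^{3/4},
\]
whose mean over $A$ is at most $C\rho^{3/2}$. The integral over the second set is at most $C\log(1+\tau/w(x))\le C(\tau/w(x))^{1/2}$, whose mean over $A$ is at most $C\rho^2$. Finally, $\I[K_0](A,Q_j)\le C\tau^N\log(1/\rho)\le\rho^2|A|$.

Since $x_N\le C\rho^4$ in $A$, by \eqref{master}, \eqref{curv}, \eqref{old} and \eqref{later} we conclude that
\[
\D[K_0](A)\le\big(C\rho^{3/2}-c\rho+M\rho^4\big)|A|+v_j^2<0
\]
for small $\rho$.

\smallskip
\noindent{\it Step 4: proof of {\rm(iii)}.}
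Let $A$ be as in (iii), and let $A^+:=A\cap\{x_N\ge4C_1\rho^2\}$. If $x\in A^+$, then $0\le\phi\le x_N/4$. Together with $|\nabla\phi|\le1$, this gives $0<w(y)<w(x)$ for all $y\in S(x)$. Hence $S(x)\setminus A\subset Z_A(x)$, and
\begin{equation}\label{Pilow}
2\int_{A^+}\gamma_A\ud x\le\Pi[K_0](A)<+\infty .
\end{equation}
We use \eqref{stable} with index $j-1$ on $A^+$, and \eqref{old} on $A\setminus A^+$. This yields
\[
2\int_AW_{j-1}[K_0]\ud x\le\frac12\Pi[K_0](A)+M\rho^2|A| .
\]
By \eqref{later}, $\D_j[K_0](A)\le2v_j^2\le\rho|A|$. Inserting these bounds and \eqref{curv} in \eqref{master}, we find for small $\rho$
\[
\Pi[K_0](A)\le C\rho|A| .
\]
By \eqref{ball}, \eqref{gamma} and \eqref{Pilow}, it follows that
\begin{equation}\label{local}
\int_A|x|\ud x\le C\int_A\sqrt{x_N}\ud x\le C\rho|A| .
\end{equation}

Let $d:=v_j^{4/\beta}$. We have $L\le K_0\log(1/d)$ outside $B_d$ and $L\le Cd^{\beta/2}K_\beta$ in $B_d$. Since $Z_A(x)\subset\Cc A$ and $\log(1/d)=4\beta^{-1}\rho^{-1/2}$,
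\[
\Pi[L](A)\le\Pi[K_0](A)\log\frac1d+Cd^{\beta/2}\Per_\beta(A)\le C\rho^{1/2}|A|+Cv_j^2 .
\]
We now use \eqref{master} with $k=L$, together with \eqref{curv}, \eqref{old}, \eqref{later}, \eqref{sign} and \eqref{local}. Since $v_j\le|A|$, we obtain
\[
\D[L](A)\le\big(C\rho^{1/2}+Cv_j+M\rho-2c_0\big)|A|\le-c_0|A|
\]
for small $\rho$.
\end{proof}

\subsection{Tuning of the parameters}
The scales are now fixed. We prescribe the least energy gap in all the classes $\X_j$ at once.

\begin{prop}\label{prop:tuning}
Let $0\le\ep_j\le v_j^2$ for all $j\ge1$. There are $\bt\in[0,1]^\N$ and sets $A_j\in\X_j$ such that, for the datum $G(\bt)$ and all $j\ge1$,
\[
\D[K_0](A_j)=\min_{\X_j}\D[K_0]=\ep_j,\qquad\D[L](A_j)\le-c_0v_j,\qquad\Per_\beta(A_j)\le C_* .
\]
\end{prop}

\begin{proof}
Let $\Phi_j(\bt):=\min_{\X_j}\D_{G(\bt)}[K_0]-\ep_j$. The minimum is attained by Lemmas \ref{lem:taylor} and \ref{lem:comp}. If $\bt^n\to\bt$ in the product topology, then $|G(\bt^n)\triangle G(\bt)|\to0$. By \eqref{linear}, the functionals $\D_{G(\bt^n)}[K_0]$ then converge uniformly, so $\Phi_j$ is continuous.

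As in the Poincar\'e--Miranda theorem, consider the continuous map of $[0,1]^\N$ into itself given by
\[
\bt\mapsto\big(\max\{0,\min\{1,t_j+\Phi_j(\bt)\}\}\big)_{j\ge1}.
\]
By the Schauder--Tychonoff theorem it has a fixed point $\bt$. By Proposition \ref{prop:scales}, $\Phi_j>0$ where $t_j=0$ and $\Phi_j<0$ where $t_j=1$. Hence $0<t_j<1$ and $\Phi_j(\bt)=0$ for every $j$.

Let $A_j$ be a minimizer in $\X_j$. It minimizes $\F_0$ among the sets with its own measure, so $\Per_\beta(A_j)\le C_*$ by Theorem \ref{thm:reg}. Proposition \ref{prop:scales}(iii) gives the remaining inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Let $\Theta(s):=\vartheta(s)^{1/3}+\sqrt s$, and let $C_2:=C(1+C_*)$ with $C$ as in \eqref{taylor}. Choose $s_j$ strictly decreasing to $0$, with $s_1\le\beta/2$, such that
\[
\Theta(s)+C_2s\le\tfrac12c_0v_j\qquad\text{for all }s\le s_j .
\]
We apply Proposition \ref{prop:tuning} with $\ep_j:=\min\{v_j^2,\frac12c_0v_js_{j+1}\}$ and set $G:=G(\bt)$. Every set of positive measure belongs to some $\X_j$, and $\ep_j>0$. So $\emptyset$ is the only minimizer of $\F_0$.

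For $s_{j+1}<s\le s_j$, by \eqref{taylor},
\[
\F_s(A_j)\le\F_0(\emptyset)+\ep_j+s\big(\LL(\emptyset)-c_0v_j\big)+C_2s^2\le\F_0(\emptyset)+s\LL(\emptyset)-s\,\Theta(s).
\]
Since $\Theta\ge\vartheta$ for small $s$, this proves \eqref{bad}.

Let $F_s$ be a minimizer. The last inequality, the lower bound in \eqref{taylor} and $\F_0(F_s)\ge\F_0(\emptyset)$ give
\[
\LL(\emptyset)-\LL(F_s)\ge\Theta(s)-Cs\ge\vartheta(s)^{1/3}
\]
for small $s$. In particular, $|F_s|>0$. By Theorem \ref{thm:reg} and \eqref{modulus} with $d=\min\{1/2,|F_s|^{1/\beta}\}$, the left-hand side is at most $C|F_s|^{1/2}$. Hence $|F_s|\ge c\,\vartheta(s)^{2/3}\ge\vartheta(s)$ for small $s$.
\end{proof}

\begin{rem}
The choice $\ep_j=0$ for all $j$ in Proposition \ref{prop:tuning} shows that the second order really selects. For that datum, $\emptyset$ and all the sets $A_j$ minimize $\F_0$, but $\LL(A_j)<\LL(\emptyset)$. By Corollary \ref{cor}, the minimizer $\emptyset$ of the first-order problem is not a limit of minimizers of \eqref{prob}.
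\end{rem}

\end{document}
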